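\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\mcla}{\mathcal{A}}
\newcommand{\mcld}{\mathcal{D}}
\newcommand{\mclo}{\mathcal{O}}
\newcommand{\mclp}{\mathcal{P}}
\newcommand{\mcls}{\mathcal{S}}
\newcommand{\mclu}{\mathcal{U}}
\newcommand{\mclw}{\mathcal{W}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\title[Typically periodic optimization for unimodal maps]{A short proof of typically periodic optimization for unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of B.~Gao and R.~Gao: for a piecewise expanding or Collet--Eckmann unimodal map, under a mild condition on the orbit of the turning point, a generic Lipschitz function is uniquely maximized by a periodic orbit. We also weaken the condition slightly.
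\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Consider a continuous self-map $T$ of a compact metric space $X$. For continuous $\phi:X\to\mathbb R$, put
\[
\beta(\phi):=\max_\mu\int\phi\dif\mu,
\]
where $\mu$ ranges over the $T$-invariant Borel probability measures. A measure realizing the maximum is a {\bf maximizing measure} of $\phi$. A periodic orbit {\bf maximizes} $\phi$ if the invariant measure on it does. The {\bf typically periodic optimization} ({\bf TPO}) conjecture, which goes back to Hunt and Ott \cite{HO96} and to Yuan and Hunt \cite{YH99}, predicts that this is the usual situation when $T$ is chaotic and $\phi$ is regular; see the survey \cite{Jen19}.

For Lipschitz functions, the topological form of the conjecture was proved by Contreras \cite{Con16} for open expanding maps, and by Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} for uniformly hyperbolic systems. Gao and Gao \cite{GG} extended it to a large class of unimodal maps by a reduction to the theorem of Contreras. Since then, Hao, Huang, Jenkinson and Li \cite{HHJL} have treated typical $\beta$-transformations, and Huang, Jenkinson, Xu and Zhang \cite{HJXZa} have developed a general method of reduction and applied it to shift spaces. The purpose of this article is to give a simpler reduction for unimodal maps.

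\subsection{Statement of results}

Call $\phi$ {\bf locked} if a single periodic orbit carries the only maximizing measure of every function in some neighborhood of $\phi$ in the Banach space $Lip(X)$ of Lipschitz functions. The locked functions form an open set, and {\bf Lipschitz TPO holds} for $(X,T)$ if this set is dense. The two classes of maps in the next statement are defined in \S~\ref{sse:unimodal}.

\begin{thm}\label{thm:main}
Let $T:X\to X$ be a unimodal map with turning point $c$. Assume that $T$ is piecewise expanding, or that it is S-unimodal and Collet--Eckmann. Then each of the following conditions on the $\omega$-limit set $\omega(c)$ implies Lipschitz TPO for $(X,T)$:
\begin{itemize}
\item[(a)] $\omega(c)$ carries more than one invariant measure;
\item[(b)] there is a periodic orbit in $\omega(c)$;
\item[(c)] $c\notin\omega(c)$;
\item[(d)] $\omega(c)$ is not a minimal set.
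\end{itemize}
\end{thm}

\begin{rmk}
Two comments are in order.
\begin{itemize}
\item With conditions (a)--(c), this is the main result of \cite{GG}, Theorem~1.1 there. Condition (d) comes out of our proof at no extra cost.
\item The case left over is that of an infinite, minimal, uniquely ergodic $\omega(c)$ containing $c$. We make no claim about it. For $\beta$-shifts, TPO does sometimes fail \cite{HJXZb}.
\end{itemize}
\end{rmk}

\subsection{Comments on the proof}

Say that $T$ has a maximum at $c$, and let $v=Tc$. The proof is a dichotomy for a single function $\phi$. If some maximizing measure stays away from $v$, then it lives on the set of points whose orbits never exceed some level $h<v$. Countably many of these sets suffice, and the theorem of Contreras applies to each of them. Otherwise, we show that $\omega(c)$ is minimal, contains $c$, and carries only maximizing measures (Proposition~\ref{prop:subord}). Baire's theorem then settles (a)--(d) together.

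The proof in \cite{GG} bounds the Birkhoff sums of $\phi-\beta(\phi)$ for all $\phi$, locally uniformly in $\phi$. It then follows a compact set containing the supports of the maximizing measures as $\phi$ varies, and treats (a), (b), (c) in turn. We need a bound only in the second alternative of the dichotomy, and with no uniformity in $\phi$. In that alternative, orbit segments which keep away from $v$ are controlled by compactness alone. So only segments starting near $v$ have to be closed up, and this is easy because every interval eventually covers a left neighborhood of $v$. As a result, we need no renormalization theory, no locally eventually onto property, no Markov covers, no semi-continuity argument and no generic uniqueness theorem. The dynamical results we quote are the theorem of Contreras and two classical properties of Collet--Eckmann maps (Lemma~\ref{lem:classical}). The proof in \cite{GG} also takes these as known, one of them in a stronger form.

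Several ideas are borrowed. The overall scheme is that of \cite[\S\S~3, 5, 7]{HJXZa}: apply Baire's theorem to a countable family of subsystems, bound by compactness the sums along segments avoiding a given set, and use a closing property on that set. A similar dichotomy for $\beta$-transformations, according to whether the critical orbit is maximizing, appears in \cite[\S~5]{HHJL}; see also \cite{HJXZb}. Closing an orbit by means of an interval whose iterates have a prescribed maximal length is taken from \cite[Proposition~3.1]{GG}. That bounded Birkhoff sums imply subordination is due to Morris \cite{Mor07}; we obtain it from the usual candidate for a sub-action (cf.\ \cite{Jen19}). Our contribution is the closing lemma at the critical value (Lemma~\ref{lem:closing}), which needs only the decay of laps, and its combination with these ideas.

\subsection{Conventions and notations}

\begin{itemize}
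\item Measures are Borel probability measures, and $\supp\mu$ is the support of $\mu$.
\item $\mcls_n\phi:=\sum_{0\le k<n}\phi\circ T^k$; in particular $\mcls_0\phi=0$.
\item $\lip(\phi)$ is the least Lipschitz constant of $\phi$, and the norm on $Lip(X)$ is $\|\phi\|_\infty+\lip(\phi)$.
\item $\mclp$ is the set of $\phi\in Lip(X)$ that are maximized by a periodic orbit.
\item Intervals are compact and non-degenerate unless written otherwise, and $|J|$ is the length of $J$.
\end{itemize}

We gather the background material in \S~\ref{se:pre} and prove Theorem~\ref{thm:main} in \S~\ref{se:proof}. Appendix~\ref{app:lock} contains the proof of Lemma~\ref{lem:locking}.

\section{Preliminaries}\label{se:pre}

\subsection{On Lipschitz typically periodic optimization}

A Lipschitz self-map $T$ of a compact metric space is {\bf expanding} if, for some $n\ge1$, the inequality $\dist(T^nx,T^ny)\ge2\dist(x,y)$ holds whenever $x$ and $y$ are close enough.

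\begin{thm}[{\cite[Theorem~A]{Con16}}]\label{thm:Contreras}
Let $\Lambda$ be a compact metric space, and let $T:\Lambda\to\Lambda$ be Lipschitz, surjective, open and expanding. Then the functions maximized by a periodic orbit are dense in $Lip(\Lambda)$.
\end{thm}

In \cite{Con16} the hypothesis is that $T$ has contracting local inverse branches. To put it in this form, use the Lipschitz equivalent metric $\sum_{0\le k<n}2^{-k/n}\dist(T^kx,T^ky)$, in which $T$ multiplies small distances by at least $2^{1/n}$. Openness then provides the branches \cite[Chapter~4]{PU10}.

The next fact is due to Yuan and Hunt and to Bochi and Zhang. Its proof takes a few lines when $T$ is Lipschitz, and we include it in Appendix~\ref{app:lock}.

\begin{lem}[\cite{YH99,BZ15}]\label{lem:locking}
Let $T$ be a Lipschitz self-map of a compact metric space $X$. If $\mclp$ is dense in $Lip(X)$, then Lipschitz TPO holds for $(X,T)$.
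\end{lem}

\subsection{On unimodal maps}\label{sse:unimodal}

Our definitions agree with those of \cite{GG}. A continuous self-map $T$ of $X=[a,b]$ is {\bf unimodal}, with {\bf turning point} $c\in(a,b)$, if it maps $\{a,b\}$ into itself and is strictly monotone, in opposite directions, on $[a,c]$ and $[c,b]$. After conjugating by a reflection if necessary, we always assume that $c$ is a maximum, and we write $v:=Tc$. Thus $Ta=Tb=a$, both branches of $T$ are homeomorphisms onto $[a,v]$, and $c$ is the only preimage of $v$. A {\bf lap} of $T^n$ is a maximal interval on which $T^n$ is monotone. The two classes of maps are as follows.
\begin{itemize}
\item $T$ is {\bf piecewise expanding} if it is Lipschitz and, for some $\kappa>0$ and $\sigma>1$, we have $|T^nJ|\ge\kappa\sigma^n|J|$ whenever $n\ge 1$ and $J$ is an interval inside a lap of $T^n$.
\item $T$ is {\bf S-unimodal}, in the sense of \cite{NS98}, if it is $C^2$, the critical point $c$ is non-flat, $T'(a)>1$, and $|T'|^{-1/2}$ is convex on $(a,c)$ and on $(c,b)$. It is {\bf Collet--Eckmann} if moreover $|(T^n)'(v)|\ge\kappa\sigma^n$ for some $\kappa>0$, $\sigma>1$ and all $n\ge1$.
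\end{itemize}

From now on $T$ is piecewise expanding, or S-unimodal and Collet--Eckmann. Besides the fact that $T$ is Lipschitz and unimodal, only the following two properties will be used.

\begin{lem}\label{lem:classical}
The following hold.
\begin{itemize}
\item[(1)] There are $C>0$ and $\theta\in(0,1)$ such that, for all $n\ge0$, every lap of $T^n$ has length at most $C\theta^n$.
\item[(2)] If $\Lambda\subset X\setminus\{c\}$ is compact and $T\Lambda=\Lambda$, then $T:\Lambda\to\Lambda$ is expanding.
\end{itemize}
\end{lem}

\begin{proof}
In the piecewise expanding case, (1) is immediate. For (2), take $n$ with $\kappa\sigma^n\ge2$. Since $\Lambda$ has positive distance from the finite set $\bigcup_{0\le j<n}T^{-j}c$, any two nearby points of $\Lambda$ lie in a common lap of $T^n$.

For an S-unimodal map, the Collet--Eckmann condition implies (1), and it implies that all periodic orbits are hyperbolic repelling \cite{NS98}. By Ma\~n\'e's theorem (\cite{Man85}, see also \cite[\S~III.5]{dMvS}), if a compact invariant set of a $C^2$ interval map contains no critical point and all its periodic orbits are hyperbolic repelling, then $|(T^n)'|>2$ on that set for some $n$. This inequality persists on a neighborhood of $\Lambda$, which gives (2).
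\end{proof}

By (1), no interval lies in a lap of $T^n$ for all $n$. Hence the countable set
\[
E:=\bigcup_{j\ge0}T^{-j}c
\]
is dense in $X$. For the same reason $v>c$, since otherwise $T$ would map $[a,c]$ monotonically into itself. A standard count of laps gives one more consequence of (1).

\begin{lem}\label{lem:shrink}
There are $\delta>0$ and $\lambda\in(0,1)$ such that, for every interval $J\subset X$ and every $n\ge0$,
\[
\max_{0\le k\le n}|T^kJ|\le\delta\quad\Longrightarrow\quad|J|\le C\lambda^n.
\]
\end{lem}

\begin{proof}
Fix $N$ with $\lambda:=2^{1/N}\theta<1$, and let $\delta$ be the length of the shortest lap of $T^N$. An interval of length at most $\delta$ splits into at most two intervals on which $T^N$ is monotone. Put $q=\lceil n/N\rceil$, and apply this observation successively at the times $0,N,\dots,(q-1)N$. We find that $J$ splits into at most $2^q$ intervals on which $T^{qN}$ is monotone. Therefore $|J|\le2^qC\theta^{qN}=C\lambda^{qN}\le C\lambda^n$.
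\end{proof}

\section{Proof of the main result}\label{se:proof}

The two alternatives of the dichotomy are treated in Proposition~\ref{prop:subord} and Lemma~\ref{lem:truncate}. The constants $C,\delta,\lambda$ are those of Lemma~\ref{lem:shrink}.

\subsection{Subordination at the critical value}

We first bound the Birkhoff sums that start near $v$.

\begin{lem}\label{lem:closing}
There is an interval $V=[w,v]$, with $a\le w<v$, such that for every $\phi\in Lip(X)$ with $\beta(\phi)=0$,
\[
\sup\{\mcls_n\phi(x):x\in V,\ n\ge0\}<+\infty.
\]
\end{lem}

\begin{proof}
Divide $X$ into finitely many intervals $I_i$ of length at most $\delta/2$. Each $I_i$ meets $E$, so for some $m_i\ge1$ the image $T^{m_i}I_i$ is an interval with right endpoint $v$. Let $V=[w,v]$ be the intersection of these images.

Let $x\in V$. We may assume that $C\lambda^n<|V|$, as this excludes only finitely many $n$. Then $\max_{0\le k\le n}|T^kV|>\delta$ by Lemma~\ref{lem:shrink}. Shrinking $V$ continuously to the point $x$, we obtain an interval $J$ with
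\[
x\in J\subset V\quad\text{and}\quad\max_{0\le k\le n}|T^kJ|=\delta.
\]
Lemma~\ref{lem:shrink}, applied to $T^kJ$, gives
\begin{equation}\label{eq:decay}
|T^kJ|\le C\lambda^{n-k},\qquad0\le k\le n.
\end{equation}

Choose $l\le n$ with $|T^lJ|=\delta$. Then $T^lJ$ contains some $I_i$. For $p:=l+m_i$ we thus have $T^pJ\supset V\supset J$, so $T^p$ has a fixed point $y\in J$. Since $\beta(\phi)=0$, we have $\mcls_p\phi(y)\le0$. Moreover, \eqref{eq:decay} gives $\delta\le C\lambda^{n-l}$, so $|n-p|\le M$ for a constant $M$ independent of $x$ and $n$. Using \eqref{eq:decay} again,
\[
\mcls_n\phi(x)\le\mcls_n\phi(y)+\lip(\phi)\sum_{0\le k<n}|T^kJ|\le M\|\phi\|_\infty+\frac{C\lip(\phi)}{1-\lambda}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:subord}
Suppose that $v$ lies in the support of every maximizing measure of $\phi\in Lip(X)$. Then every invariant measure on $\omega(c)$ maximizes $\phi$, and $\omega(c)$ is a minimal set containing $c$.
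\end{prop}

\begin{proof}
Subtract a constant so that $\beta(\phi)=0$, and let $V=[w,v]$ be given by Lemma~\ref{lem:closing}.

The sums of $\phi$ along orbit segments contained in $[a,w]$ are bounded above. Otherwise there are such segments whose sums, and hence whose lengths, tend to infinity. A weak-* limit point of the uniform measures on these segments is an invariant measure $\nu$ with $\supp\nu\subset[a,w]$ and $\int\phi\dif\nu\ge0$. Then $\nu$ is maximizing and $v\notin\supp\nu$, contrary to the hypothesis.

Now cut an arbitrary orbit segment in $[a,v]$ at its first visit to $V$, if there is one. The preceding paragraph bounds the sum over the first part, and Lemma~\ref{lem:closing} bounds the sum over the second. Hence
\[
u:=\sup_{n\ge0}\mcls_n\phi
\]
is a Borel function with $0\le u\le\gamma$ on $[a,v]=TX$, for some constant $\gamma$. By its definition, $u\ge\phi+u\circ T$. Let $\mu$ be a maximizing measure. Both sides of this inequality have the same integral with respect to $\mu$, so they agree $\mu$-almost everywhere. Consequently, for each $n$,
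\[
\mcls_n\phi=u-u\circ T^n\ge-\gamma\qquad\mu\text{-almost everywhere}.
\]
By continuity, $\mcls_n\phi\ge-\gamma$ on all of $\supp\mu$. This set is closed, forward invariant and contains $v$, so it contains $\omega(c)$. Any invariant measure $\nu$ on $\omega(c)$ therefore satisfies $\int\phi\dif\nu\ge-\gamma/n$ for all $n\ge1$, and is maximizing.

Finally, let $K\subset\omega(c)$ be a minimal set. It carries an invariant measure, which is maximizing by what we have just proved. So $v\in K$. Since $TK=K$ and $c$ is the only preimage of $v$, we get $c\in K$, and then $\omega(c)=K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $H:=E\cap(c,v)$, a countable dense subset of $(c,v)$. For $h\in H$, put
\[
\Lambda_h:=\{x\in X:T^nx\le h\text{ for all }n\ge0\}.
\]
This is a compact forward invariant set containing $a$. Let $\mcla_h$ be the set of $\phi\in Lip(X)$ having a maximizing measure supported in $\Lambda_h$.

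\begin{lem}\label{lem:truncate}
For each $h\in H$, the set $\mcla_h$ is closed, and every non-empty open set $\mclw\subset\mcla_h$ meets $\mclp$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_h$. We have $\phi\in\mcla_h$ exactly when the maximal averages of $\phi$ for $(X,T)$ and for $(\Lambda,T)$ are equal. Both depend continuously on $\phi$, so $\mcla_h$ is closed.

We check that Theorem~\ref{thm:Contreras} applies to $(\Lambda,T)$. The orbits of $c$ and $h$ both pass through $v>h$, so $c,h\notin\Lambda$. The two inverse branches of $T$ are continuous on $[a,v]\supset\Lambda$, and a preimage of a point of $\Lambda$ belongs to $\Lambda$ as soon as it is at most $h$.
\begin{itemize}
\item The left branch takes values in $[a,c]\subset[a,h]$. Hence $T\Lambda=\Lambda$.
\item Let $x\in\Lambda$, and let $g$ be the branch with $g(Tx)=x$. Since $x<h$, the map $g$ sends the points of $\Lambda$ near $Tx$ to points of $\Lambda$ near $x$. Hence $T:\Lambda\to\Lambda$ is open.
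\item $T:\Lambda\to\Lambda$ is expanding by Lemma~\ref{lem:classical}(2).
\end{itemize}

Every Lipschitz function on $\Lambda$ extends to one on $X$. The restriction operator $Lip(X)\to Lip(\Lambda)$ is thus a bounded surjection, and so it is an open map. By Theorem~\ref{thm:Contreras}, there is $\phi\in\mclw$ whose restriction is maximized, for $(\Lambda,T)$, by a periodic orbit. As $\phi\in\mcla_h$, this orbit also maximizes $\phi$ for $(X,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that Lipschitz TPO fails. By Lemma~\ref{lem:locking}, some non-empty open set $\mclu\subset Lip(X)$ is disjoint from $\mclp$. By Lemma~\ref{lem:truncate}, each $\mcla_h\cap\mclu$ is nowhere dense in $\mclu$. Baire's theorem shows that
\[
\mcld:=\mclu\setminus\bigcup_{h\in H}\mcla_h
\]
is dense in $\mclu$.

The support of an invariant measure is a compact forward invariant subset of $[a,v]$. If it misses $v$, it is contained in $\Lambda_h$ for some $h\in H$. So Proposition~\ref{prop:subord} applies to every $\phi\in\mcld$. In particular, $\omega(c)$ is minimal and contains $c$, which rules out (c) and (d). A periodic orbit in $\omega(c)$ would maximize every $\phi\in\mcld$, whereas $\mcld\cap\mclp=\emptyset$. This rules out (b).

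Finally, let $\nu_1,\nu_2$ be invariant measures on $\omega(c)$. Both maximize every $\phi\in\mcld$. The continuous linear functional $\phi\mapsto\int\phi\dif\nu_1-\int\phi\dif\nu_2$ therefore vanishes on $\mcld$, hence on the open set $\mclu$, hence on $Lip(X)$. Thus $\nu_1=\nu_2$, which rules out (a).
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:locking}}\label{app:lock}

Let $\phi$ be maximized by a periodic orbit $\mclo$ of period $p$, with invariant measure $\mu$, and put $\rho=\dist(\cdot,\mclo)$. It is enough to show that $\phi-\ve\rho$ is locked for every $\ve>0$.

Let $L\ge1$ be a Lipschitz constant of $T$, and let $\psi\in Lip(X)$. Comparing the orbit of $x\in X$ with that of a nearest point $y\in\mclo$, we get
\[
\frac1p\mcls_p\psi(x)-\int\psi\dif\mu=\frac1p\big(\mcls_p\psi(x)-\mcls_p\psi(y)\big)\le L^p\lip(\psi)\rho(x).
\]
Integrate this with respect to an invariant measure $\nu\ne\mu$. Since $\mu$ maximizes $\phi$ and $\int\rho\dif\mu=0$, the function $\varphi=\phi-\ve\rho+\psi$ satisfies
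\[
\int\varphi\dif\nu-\int\varphi\dif\mu\le\big(L^p\lip(\psi)-\ve\big)\int\rho\dif\nu.
\]
The last integral is positive, because $\mu$ is the only invariant measure on $\mclo$. So $\mu$ is the only maximizing measure of $\varphi$ whenever $\lip(\psi)<\ve L^{-p}$. \qed

\end{document}
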